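\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ba}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\epi}{\mathop{\rm epi}}

\begin{document}

\centerline{{\bf Borel selection of dominating functionals in infinite dimensions}}
\centerline{{\bf and Borel superhedging}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We consider upper semianalytic families of functions on a vector space and ask when
their affine majorants can be selected Borel measurably. Clerico proved that this is
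always possible in finite dimensions and left open the infinite-dimensional case,
beginning with spaces of countable algebraic dimension. We show that in countable
dimension a Borel selection exists for real functions on the whole space, but
can fail to exist for functions on a countable subset. Continuous majorants on a separable
Fr\'echet space can always be selected. If the majorants themselves are taken from a separable
Fr\'echet space, then selection is always possible precisely when this space
is a reflexive Banach space. Our second main result concerns the nondominated market model
of Bouchard and Nutz: every upper semianalytic claim that is superhedged by a universally
measurable strategy is superhedged by a Borel strategy from the same capital.
Finally, we characterize reflexivity by uniformization of Borel sets with convex sections.

\section{Introduction}

Let $E$ be a real vector space, $F$ a space of linear functionals on~$E$, and
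$f$ a function on a set $Y\subset E$. An affine majorant of $f$ is a pair
$(\ell,c)\in F\times\R$ such that
$$
f(y)\le \ell(y)+c\quad\hbox{for all } y\in Y.
$$
Hahn--Banach extensions, subgradients, Lagrange multipliers and hedging portfolios
are all objects of this kind.

Now let $f$ depend on a parameter $t$ from a standard Borel space~$T$, and assume that
every function $f(t,\cdot)$ has an affine majorant. In dynamic problems it is natural to
assume that $f$ is upper semianalytic, because this property survives taking suprema and
Borel measurability does not (see \cite[Chapter~7]{BS}). The problem is to find majorants
$(\ell_t,c_t)$ that are Borel in~$t$. The condition on the triple $(t,\ell,c)$
contains a quantifier over all~$y$ and defines only a coanalytic set, so the
usual uniformization theorems do not apply to it directly.

Measurable selections of closed convex sets with a measurable dependence on the parameter
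are classical, see~\cite{CV}. For upper semianalytic data the problem was recently solved
by Clerico \cite[Theorem~1]{Cl} in the case $E=\R^d$: a Borel selection exists for
every Borel set~$Y$. His proof eliminates the coordinates one at a time and is essentially
finite-dimensional. In \cite[Section~7]{Cl} he asked whether such results remain valid
in spaces with a countable algebraic basis and in more general infinite-dimensional spaces.

We answer this question as follows. In countable dimension a Borel selection exists for real
functions on the whole space and, more generally, on any Borel set whose convex hull has an
algebraic interior point (Theorem~\ref{t-count}). For general $Y$ it can fail to exist,
even if $Y$ is countable and $f$ is Borel (Theorem~\ref{t-counter}).
For other spaces the decisive property is the $\sigma$-compactness of $F$ in the topology of
pointwise convergence. If $F$ is a countable union of metrizable compact sets, for instance,
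the dual of a separable Fr\'echet space, then a selection exists (Theorem~\ref{t-sigma}).
If $F$ is a separable Banach space and $E$ is any separating subspace of its dual, then
$\sigma$-compactness is also necessary (Theorem~\ref{t-banach}). For a separable Fr\'echet
space $F$ and $E=F'$, selection is always possible if and only if $F$ is a reflexive Banach
space (Corollary~\ref{c-frechet}).

A dynamic form of the same problem arises in superhedging under model uncertainty.
In the duality theorem of Bouchard and Nutz~\cite{BN} the prices of assets are Borel, but
the optimal strategy is only universally measurable. One way to remove this mismatch, taken
by Boistard, Carassus and Issaoui~\cite{BCI}, is to pass to projective sets and assume
projective determinacy. Clerico \cite[Section~7]{Cl} suggested looking instead for Borel
solutions, for example in one-step superhedging. We prove that Borel strategies suffice for
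any finite number of periods, with no additional capital and even without a no-arbitrage
assumption (Theorem~\ref{t-hedge}). The conditional superhedging prices
need not be Borel, so this does not follow by applying a one-step
theorem to them. The infinite-dimensional results show when the conclusion
extends to infinitely many assets (Theorem~\ref{t-hedge2} and Proposition~\ref{p-gap}).

Our tools are classical. Lemma~\ref{l-select} is a variant of the standard argument for
uniformizing sets with compact sections, and its one-dimensional case contains the sandwich
lemma of~\cite{Cl}. Separation arguments of a similar kind were applied to analytic gambling
houses by Dellacherie~\cite{Del}. The idea of coding trees by convex sets in nonreflexive
spaces is familiar from the descriptive theory of Banach spaces, see, e.g.,~\cite{Kau}.

Dominating functionals are studied in Section~3. The results on superhedging are stated in
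Section~4 and proved in Section~5. The short Section~6 deals with Borel sets having
closed convex sections.

\section{Notation and terminology}

Let $\N=\{0,1,\ldots\}$, $\Ba=\N^\N$, and let $\Seq$ be the set of finite sequences of natural
numbers. The length of $s\in\Seq$ is $|s|$, and $sn$ is the sequence $s$ followed by~$n$.
A tree is a subset of $\Seq$ closed under taking initial segments. Its branches are the
points of $\Ba$ all of whose initial segments belong to it.

Analytic sets in a standard Borel space are the Borel images of standard Borel spaces, and
coanalytic sets are their complements. Both classes are closed under countable unions,
countable intersections and Borel preimages, and consist of universally measurable sets.
Projections of analytic sets are analytic. By Souslin's theorem, a set belonging to both
classes is Borel. Compositions of universally measurable maps are universally measurable.
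Spaces of Borel probability measures carry the $\sigma$-algebra generated by the
evaluations on Borel sets.

A function $f\colon U\to[-\infty,+\infty]$ is upper semianalytic if all sets $\{f>a\}$ are
analytic. In this case
$$
\epi f=\{(u,x)\in U\times\R\colon x\ge f(u)\}
$$
is coanalytic. Sums of real upper semianalytic functions, their products with positive Borel
functions, and their suprema over the sections of a Borel set are again upper
semianalytic, see \cite[Section~7.7]{BS}.

We use four theorems from~\cite{Kech}. All spaces in them are standard Borel.

\vskip .1in
{\bf Theorem A} (\cite[Section~35.A]{Kech}).
{\it For any coanalytic sets $C_j$, $j\in\N$, there are pairwise disjoint coanalytic sets
$C_j'\subset C_j$ with the same union. There exist two disjoint coanalytic subsets of $\Ba$
that cannot be separated by a Borel set.}

\vskip .1in
{\bf Theorem B} (Kond\^o and Tugu\'e, \cite[Theorem~29.26]{Kech}).
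{\it If $A\subset U\times Z$ is analytic, then so is the set of pairs $(u,P)$, where $P$ is a
probability measure on $Z$ and $P(A_u)>0$.}

\vskip .1in
{\bf Theorem C} (the first reflection theorem, \cite[Theorem~35.10]{Kech}).
{\it Let $\Phi$ be a property of subsets of $Z$ such that, for every $U$ and every analytic
$R\subset U\times Z$, the set of $u$ for which $R_u$ has property $\Phi$ is coanalytic. Then every
analytic set with property $\Phi$ is contained in a Borel set with property~$\Phi$.}

\vskip .1in
{\bf Theorem D} (\cite[Theorems~18.1 and~18.18]{Kech}).
{\it {\rm(i) (Jankov and von Neumann)} An analytic set $A\subset U\times Z$ contains the graph of a
universally measurable map defined on its projection to~$U$.
{\rm(ii) (Arsenin and Kunugui)} If $Z$ is Polish and $A$ is Borel with nonempty
$\sigma$-compact sections~$A_u$, then $A$ contains the graph of a Borel map $U\to Z$.}
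\vskip .1in

Let $D\subset U$ be coanalytic. The sets $C\subset D$ for which both $C$ and $D\setminus C$ are
coanalytic form a $\sigma$-algebra on~$D$. A map $\xi$ from $D$ to a standard Borel space $Z$ is
called bianalytic if it is measurable with respect to this $\sigma$-algebra, i.e., if
$\xi^{-1}(B)$ is coanalytic for every Borel set~$B$. Restrictions of bianalytic maps to
coanalytic sets and Borel functions of finitely many bianalytic maps are bianalytic. If $g$ is a
Borel map with values in~$U$, then $\xi\circ g$ is bianalytic on $g^{-1}(D)$. By Souslin's theorem, a bianalytic map
on a Borel set is Borel. We also need the fact that
\begin{equation}\label{e-bi}
\{u\in D\colon (u,\xi(u))\in G\}\ \hbox{ is coanalytic whenever $G\subset U\times Z$ is coanalytic.}
\end{equation}
Indeed, let $\{V_j\}$ be a base of a Polish topology generating the Borel structure of~$Z$. The set
$$
M=\{(u,z)\colon u\in D,\ z\ne\xi(u)\}=\bigcup_j \xi^{-1}(V_j)\times(Z\setminus V_j)
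$$
is coanalytic, and the set in (\ref{e-bi}) consists of those $u\in D$ for which
$(u,z)\in M\cup G$ for all~$z$.

The topology of pointwise convergence on a space $F$ of linear functionals on $E$ is denoted
by $\sigma(F,E)$. The space of finitely supported real sequences is denoted by $\R^{(\N)}$. It is a Borel
subset of $\R^\N$, and its algebraic dual is~$\R^\N$. If $E$ is a separable Fr\'echet space, then its
dual $E'$ is the union of the polars of countably many neighborhoods of zero, and these polars are
compact and metrizable in $\sigma(E',E)$. Evaluation on a countable dense subset of $E$ identifies
$E'$ with a $\sigma$-compact subset of~$\R^\N$. This makes $E'$ a standard Borel space, and the
pairing $\langle h,y\rangle$ is Borel on $E'\times E$.

\section{Dominating functionals depending on a parameter}

We say that the pair $(E,F)$ has the {\it Borel domination property} if the following is true.
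Let $T$ and $Y$ be standard Borel spaces, let $\varphi\colon Y\to E$ be a map such that
$\ell\circ\varphi$ is Borel for all $\ell\in F$, and let
$f\colon T\times Y\to[-\infty,+\infty)$ be upper semianalytic. Suppose that for every $t$ there are
$\ell_t\in F$ and $c_t\in\R$ with
\begin{equation}\label{e-dom}
f(t,y)\le \ell_t(\varphi(y))+c_t\quad\hbox{for all } y\in Y.
\end{equation}
Then they can be chosen so that the functions $t\mapsto c_t$ and
$(t,y)\mapsto\ell_t(\varphi(y))$ are Borel. The basic case is that of a subset $Y\subset E$ and the
inclusion~$\varphi$. All our counterexamples are of this form.

\begin{lemma}\label{l-select}
Let $T$ be a standard Borel space and $Z$ a $\sigma$-compact metrizable space. Given open sets
$V_j\subset Z$ and analytic sets $A_j\subset T$, $j\in\N$, put
$$
\Gamma(t)=Z\setminus\bigcup\{V_j\colon t\in A_j\}.
$$
Then $D=\{t\colon\Gamma(t)\ne\emptyset\}$ is coanalytic, and there is a bianalytic map
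$\xi\colon D\to Z$ with $\xi(t)\in\Gamma(t)$. In particular, $\xi$ is Borel if $D=T$.
\end{lemma}
\begin{proof}
Fix a metric on~$Z$. Let $Q_\emptyset=Z$, and for nonempty $s\in\Seq$ choose compact sets $Q_s$ of
diameter at most $2^{-|s|}$ in such a way that $Q_s=\bigcup_nQ_{sn}$ for all $s\in\Seq$. Let
$D_s=\{t\colon\Gamma(t)\cap Q_s\ne\emptyset\}$. For $s\ne\emptyset$, compactness shows that the
complement of $D_s$ is the union of the sets $\bigcap_{j\in J}A_j$ over all finite $J$ with
$Q_s\subset\bigcup_{j\in J}V_j$. Hence these sets $D_s$ are coanalytic, and so is their union
$D=D_\emptyset$.

Put $C_\emptyset=D$. A coanalytic set $C_s\subset D_s$ is the union of the coanalytic sets
$C_s\cap D_{sn}$, so by Theorem~A it splits into disjoint coanalytic sets $C_{sn}\subset D_{sn}$.
Thus, for every $k$, the sets $C_s$ with $|s|=k$ form a partition of $D$ into coanalytic sets.
Each $t\in D$ determines a sequence $\beta\in\Ba$ with $t\in C_s$ for all initial segments $s$ of~$\beta$.
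Let $\xi(t)$ be the common point of the corresponding sets~$Q_s$. They all meet the closed set
$\Gamma(t)$, so $\xi(t)\in\Gamma(t)$. For open $V$ the set $\xi^{-1}(V)$ is the union of those $C_s$
for which $Q_s\subset V$. Since each $C_s$ and its complement in $D$ are coanalytic, $\xi$ is bianalytic.
\end{proof}

Let $u$ and $-w$ be upper semianalytic, $u\le w$, $u<+\infty$ and $w>-\infty$. We apply the lemma on the real line,
removing $(-\infty,r)$ when $u(t)>r$ and $(r,+\infty)$ when $w(t)<r$, where $r$ is rational.
This gives a real Borel function $b$ with
\begin{equation}\label{e-sand}
u\le b\le w,
\end{equation}
which is the sandwich lemma of \cite[Section~3]{Cl}.

\begin{theorem}\label{t-sigma}
If $F$ is a countable union of sets that are compact and metrizable in $\sigma(F,E)$, then $(E,F)$
has the Borel domination property. In particular, this is true for $(E,E')$ whenever $E$ is a separable
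Fr\'echet space. If {\rm(\ref{e-dom})} is solvable with $c_t=0$ for all~$t$, then the Borel
solution can also be taken with $c_t=0$.
\end{theorem}
\begin{proof}
Let $F=\bigcup_mK_m$ with $K_m$ compact and metrizable, and let $Z$ be the topological sum of the
spaces $K_m\times\R$ (of the spaces $K_m\times\{0\}$ for the last assertion). For $z=(\ell,c)$ put
$a(z,y)=\ell(\varphi(y))+c$. This function is continuous in $z$ and Borel in~$y$, hence jointly Borel.
Take a countable base $\{V_j\}$ of~$Z$. The functions $a_j(y)=\sup_{z\in V_j}a(z,y)$ are Borel, since
it suffices to take the supremum over a countable dense subset. Therefore, the sets
$$
A_j=\{t\colon f(t,y)>a_j(y)\hbox{ for some }y\in Y\}
$$
are analytic. By the continuity of $a$ in~$z$, the inequality $f(t,y)>a(z,y)$ holds for some $y$ if and
only if $z\in V_j$ and $t\in A_j$ for some~$j$. So $\Gamma(t)$ in Lemma~\ref{l-select} is the set of
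solutions to~(\ref{e-dom}), and the lemma gives a Borel selection.
\end{proof}

The algebraic dual of a space of countable dimension is not $\sigma$-compact. Nevertheless, for
large domains the answer is positive. Here it is important that $f$ takes finite values.

\begin{theorem}\label{t-count}
Let $T$ be a standard Borel space, $Y\subset\R^{(\N)}$ a Borel set, and $f\colon T\times Y\to\R$ an
upper semianalytic function.

{\rm(i)} Suppose that the convex cone generated by $Y$ is all of $\R^{(\N)}$. If every $f(t,\cdot)$ is
dominated by a linear functional, then there is a Borel map $t\mapsto\ell_t\in\R^\N$ with
$f(t,\cdot)\le\ell_t$ on~$Y$.

{\rm(ii)} Suppose that the convex hull of $Y$ has an algebraic interior point. If every $f(t,\cdot)$ has
an affine majorant, then there is a Borel map $t\mapsto(\ell_t,c_t)\in\R^\N\times\R$ with
$f(t,\cdot)\le\ell_t+c_t$ on~$Y$.

In particular, both assertions hold for $Y=\R^{(\N)}$.
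\end{theorem}
\begin{proof}
(i) For $v\in\R^{(\N)}$ let
$$
q(t,v)=\sup\Bigl\{\sum_{i=1}^k\lambda_if(t,y_i)\colon k\ge0,\ \lambda_i>0,\ y_i\in Y,\
\sum_{i=1}^k\lambda_iy_i=v\Bigr\}.
$$
The function $q$ is upper semianalytic, $q>-\infty$, and $q\ge f$ on $T\times Y$. It is superadditive and
positively homogeneous in~$v$. The only consequence of domination that we use is the equality
$q(t,0)=0$. It implies that $q$ is finite, since $q(t,v)+q(t,-v)\le0$.

Let $E_n$ be the span of the first $n$ basis vectors, $E_0=\{0\}$, and let $e$ be the next basis vector.
Suppose that we have functionals $\ell_t$ on $E_n$, Borel in~$t$, with $\ell_t\ge q(t,\cdot)$ on~$E_n$. Put
$$
u(t)=\sup_{v\in E_n}\,[q(t,v+e)-\ell_t(v)],\qquad
w(t)=\inf_{v\in E_n}\,[\ell_t(v)-q(t,v-e)].
$$
For $v,v'\in E_n$ we have
$q(t,v+e)+q(t,v'-e)\le q(t,v+v')\le\ell_t(v)+\ell_t(v')$.
Hence $u\le w$, and both functions are finite. The functions $u$ and $-w$ are upper semianalytic. Take a
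Borel function $b$ as in (\ref{e-sand}) and set $\ell_t(e)=b(t)$. By homogeneity
$\ell_t\ge q(t,\cdot)$ on~$E_{n+1}$. Induction on $n$ completes the construction.

(ii) Let $y_0$ be an algebraic interior point of the convex hull. Let $m(t)$ be the supremum of the sums
$\sum\lambda_if(t,y_i)$ over all representations of $y_0$ as a convex combination $\sum\lambda_iy_i$
of points of~$Y$. This function is upper semianalytic, and it is finite because an affine majorant exists. By (\ref{e-sand}) with $w=+\infty$
there is a real Borel function $c\ge m$. The set $Y-y_0$ generates the whole space as a convex cone.
For the function $f(t,y_0+v)-c(t)$ on this set we have $q(t,0)=0$, since $m\le c$. The proof of (i) gives a
Borel family $\ell_t$ with $f(t,y)\le\ell_t(y-y_0)+c(t)$ on~$Y$.
\end{proof}

In particular, the selection of subgradients from \cite[Section~6]{Cl} extends to countable dimension:
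one applies (i) to $f=-g$, where $g(t,\cdot)$ is a finite convex function vanishing at zero.

In finite dimensions the case of an arbitrary set $Y$ reduces to the case of the whole space, see the
proof of \cite[Theorem~1]{Cl}. We now show that no such reduction is possible in countable dimension.
The first lemma is a convenient form of the classical example of a closed set without a Borel uniformization.

\begin{lemma}\label{l-tree}
There are trees $\theta(t)$, $t\in\Ba$, each having a branch, such that the sets
$\{t\colon s\in\theta(t)\}$ are open and closed and the following holds. There are no Borel functions
$a_s\colon\Ba\to\R$, $s\in\Seq$, such that for all $t$ and $s$
\begin{equation}\label{e-tree}
a_\emptyset(t)>0,\qquad
a_s(t)>0\ \Longrightarrow\ s\in\theta(t)\hbox{ and }a_{sn}(t)>0\hbox{ for some }n.
\end{equation}
\end{lemma}
\begin{proof}
Take disjoint coanalytic sets $C_0,C_1\subset\Ba$ as in Theorem~A and closed sets
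$M_i\subset\Ba\times\Ba$ whose projections to the first factor are $\Ba\setminus C_i$. Let $M$ consist of the pairs
$(t,i\beta)$ with $i\in\{0,1\}$ and $(t,\beta)\in M_i$. This set is closed and has nonempty sections.
It contains no graph of a Borel map $t\mapsto\beta_t$, for otherwise the set
$\{t\colon\beta_t(0)=1\}$ would contain $C_0$ and miss~$C_1$.

Let $s\in\theta(t)$ if there is $(t',\beta)\in M$ such that $\beta$ begins with $s$ and the first $|s|$
terms of $t'$ and $t$ coincide. Since $M$ is closed, the branches of $\theta(t)$ are exactly the points of the
section~$M_t$. If Borel functions satisfying (\ref{e-tree}) existed, we could start from the empty
sequence and repeatedly pass from $s$ to $sn$ with the least $n$ such that $a_{sn}(t)>0$. This would give
a branch of $\theta(t)$ that is Borel in~$t$.
\end{proof}

Consider a countable system of inequalities
\begin{equation}\label{e-sys}
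\ell(y_j)\ge g_j(t),\quad j\in\N,
\end{equation}
where $y_j\in E$ and $g_j\colon\Ba\to\R$ are lower semicontinuous. We call it {\it exceptional} if it has
a solution $\ell\in F$ for every $t\in\Ba$, but there is no family of solutions $\ell_t\in F$ for which all
functions $t\mapsto\ell_t(y_j)$ are Borel.

\begin{lemma}\label{l-sys}
If an exceptional system exists, then there are a countable set $Y\subset E$ and a Borel function
$f\colon\Ba\times Y\to\R$ with the following properties. Every $f(t,\cdot)$ is dominated by an element of~$F$,
but for any family of affine majorants $(\ell_t,c_t)$ at least one of the functions $t\mapsto\ell_t(y)$, $y\in Y$,
is not Borel. In particular, $(E,F)$ does not have the Borel domination property.
\end{lemma}
\begin{proof}
Let $Y=\{my_j\colon j\in\N,\ m=1,2,\ldots\}$ and
$f(t,y)=\sup\{mg_j(t)\colon my_j=y\}$. Every solution to (\ref{e-sys}) dominates $f(t,\cdot)$, so the Borel
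function $f$ is finite. If $(\ell,c)$ is a majorant of $f(t,\cdot)$, then
$m\ell(y_j)+c\ge mg_j(t)$ for all~$m$. Hence $\ell$ solves~(\ref{e-sys}).
\end{proof}

\begin{theorem}\label{t-counter}
The pair $(\R^{(\N)},\R^\N)$ admits an exceptional system. Therefore, in countable dimension affine
majorants cannot always be selected in a Borel way, even for a real Borel function and a countable set~$Y$.
\end{theorem}
\begin{proof}
We index the basis by two copies of $\Seq$, so that a linear functional is an arbitrary family of numbers
$(a_s,b_s)_{s\in\Seq}$. With the trees from Lemma~\ref{l-tree}, consider the inequalities
\begin{equation}\label{e-ex}
a_\emptyset\ge1,\qquad a_s\le I_{\theta(t)}(s),\qquad
k\Bigl(a_s-\sum_{n<k}a_{sn}\Bigr)\le b_s\qquad(s\in\Seq,\ k\ge1),
\end{equation}
where $I_{\theta(t)}$ is the indicator function. Each of them involves finitely many unknowns, so this is a system of the
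form~(\ref{e-sys}).

Let $\beta$ be a branch of $\theta(t)$. If $s$ is an initial segment of~$\beta$, put $a_s=1$ and
$b_s=\beta(|s|)$. Otherwise put $a_s=b_s=0$. For an initial segment $s$ the left-hand side of the third
inequality equals $k$ if $k\le\beta(|s|)$ and vanishes otherwise. For all other $s$ it vanishes. Thus
(\ref{e-ex}) is solvable.

Now take any solution and suppose that $a_s>0$. Then $s\in\theta(t)$. If we had $a_{sn}\le0$ for all~$n$, the
third inequality would give $ka_s\le b_s$ for all~$k$, which is impossible. So every solution satisfies
(\ref{e-tree}), and by Lemma~\ref{l-tree} the numbers $a_s$ cannot all be Borel functions of~$t$.
\end{proof}

In this example the free variables $b_s$ prevent the mass from escaping to infinity at each node of the tree.
In a Banach space a single limit point lying outside the space does the same for all nodes at once. This
gives a converse to Theorem~\ref{t-sigma}.

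\begin{theorem}\label{t-banach}
Let $F$ be a separable Banach space and let $E\subset F'$ be a linear subspace separating the points of~$F$.
We regard the elements of $F$ as functionals on~$E$. The following conditions are equivalent:

{\rm(i)} $(E,F)$ has the Borel domination property;

{\rm(ii)} the unit ball $B$ of $F$ is relatively compact in $(F,\sigma(F,E))$;

{\rm(iii)} $F$ is $\sigma$-compact in $\sigma(F,E)$.

If they fail, then there is an exceptional system.
\end{theorem}
\begin{proof}
Clearly, (ii) implies (iii). The norm open sets $\{x\colon x(y)\ne0\}$, $y\in E$, cover $F\setminus\{0\}$, so
countably many of them suffice. Hence $\sigma(F,E)$-compact sets are metrizable, and (iii) implies (i) by
Theorem~\ref{t-sigma}. By Lemma~\ref{l-sys}, it remains to construct an exceptional system when (ii) fails.

The closure of $B$ in the product $\R^E$ is compact, so it contains a point $z\notin F$. The norm open sets
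$\{x\in F\colon x(y)\ne z(y)\}$, $y\in E$, cover~$F$. Choose a countable subcover, given by vectors $y_j$, $j\in\N$,
and put
$$
J\colon F\to\R^\N,\quad Jx=(x(y_j))_{j\in\N},\qquad w=(z(y_j))_{j\in\N}.
$$
Then $w\notin J(F)$, but $w$ is the limit of a sequence from~$J(B)$. We index this sequence by the countable set
$\Seq$ and write it as $Jx_s$, where $x_s\in B$.

Let $\Delta$ be the compact convex set of all $p\in[0,1]^{\Seq}$ with $\|p\|:=\sum_sp_s\le1$. Define an affine map
$$
\Lambda\colon\Delta\to\R^\N,\qquad
\Lambda(p)=w+\sum_sp_s(Jx_s-w)=J\Bigl(\sum_sp_sx_s\Bigr)+(1-\|p\|)w .
$$
It is continuous, because $Jx_s-w\to0$ and hence every coordinate of the first series converges uniformly on~$\Delta$.
The series $\sum_sp_sx_s$ converges in~$F$, so the second expression shows that
\begin{equation}\label{e-mass}
\Lambda(p)\in J(F)\quad\hbox{if and only if}\quad\|p\|=1.
\end{equation}
With the trees from Lemma~\ref{l-tree}, let $Q(t)$ be the set of all $p\in\Delta$ such that
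$$
p_\emptyset=\frac12,\qquad p_s=0\ \hbox{ for }s\notin\theta(t),\qquad
\sum_np_{sn}\le\frac{p_s}{2}\ \hbox{ for all }s.
$$
These sets are convex, and $\{(t,p)\colon p\in Q(t)\}$ is closed. Given a branch of $\theta(t)$, put $p_s=2^{-|s|-1}$ on
its initial segments and $p_s=0$ elsewhere. Then $p\in Q(t)$ and $\|p\|=1$. Thus the compact convex set
$\Lambda(Q(t))$ meets~$J(F)$.

For every finitely supported rational sequence $r$ put
$g_r(t)=\min_{p\in Q(t)}\langle r,\Lambda(p)\rangle$. This function is lower semicontinuous, since $Q$ has
closed graph and $\Delta$ is compact. Consider the countable system
$$
x\Bigl(\sum_jr_jy_j\Bigr)\ge g_r(t)\quad\hbox{for all }r.
$$
A point outside a compact convex set in $\R^\N$ is strictly separated from it by a finitely supported
sequence, which can be taken rational. So the solutions are exactly those $x\in F$ for which
$Jx\in\Lambda(Q(t))$, and they exist for every~$t$.

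Suppose that there are solutions $x(t)$ for which $t\mapsto Jx(t)$ is Borel. The set of pairs $(t,p)$ with
$p\in Q(t)$ and $\Lambda(p)=Jx(t)$ is Borel and has nonempty compact sections. By Theorem~D(ii) it contains the
graph of a Borel map $t\mapsto p(t)$. By (\ref{e-mass}) we have $\|p(t)\|=1$. The sums
$L_k=\sum_{|s|=k}p_s(t)$ satisfy $L_0=1/2$, $L_{k+1}\le L_k/2$ and $\sum_kL_k=1$. Therefore,
$L_{k+1}=L_k/2$ for all~$k$, whence $\sum_np_{sn}(t)=p_s(t)/2$ for all~$s$. So the Borel functions $p_s(t)$
satisfy (\ref{e-tree}), contrary to Lemma~\ref{l-tree}. Thus the system is exceptional.
\end{proof}

\begin{corollary}\label{c-frechet}
Let $F$ be a separable Fr\'echet space. The pair $(F',F)$ has the Borel domination property if and only if $F$ is
isomorphic to a reflexive Banach space. In all other cases it admits an exceptional system.
\end{corollary}
\begin{proof}
For Banach spaces this is Theorem~\ref{t-banach} with $E=F'$, since reflexivity is equivalent to the weak
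compactness of the ball. If $F$ is not normable, then by Eidelheit's theorem \cite{Eid} (see also
\cite[Chapter~26]{MV}) there is a continuous linear surjection of $F$ onto~$\R^\N$. We substitute its coordinates,
which belong to~$F'$, for the unknowns in~(\ref{e-ex}). The resulting system is solvable by surjectivity, and
a Borel family of its solutions would give one for~(\ref{e-ex}).
\end{proof}

\begin{remark}
\rm
(i) By Theorems~\ref{t-sigma} and~\ref{t-banach}, the pairs $(c_0,\ell^1)$ and $(C[0,1],\mathcal{M}[0,1])$, where $\mathcal{M}[0,1]$
is the space of signed Borel measures, have the Borel domination property. The pairs $(\ell^\infty,\ell^1)$,
$(\ell^1,c_0)$ and $(C[0,1],L^1[0,1])$ do not.

(ii) Tempered distributions on $\R$ can be selected by Theorem~\ref{t-sigma}, but arbitrary distributions cannot. Indeed, a
distribution takes arbitrary values on nonzero test functions supported in the intervals $(n,n+1)$, so the system
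(\ref{e-ex}) applies.

(iii) We do not know whether $\sigma$-compactness is necessary for every analytic linear subspace
$F\subset\R^\N$ paired with~$\R^{(\N)}$.
\end{remark}

\section{Superhedging by Borel strategies}

We use the model of Bouchard and Nutz~\cite{BN}. Let $\Omega^1,\ldots,\Omega^N$ be Polish spaces, let
$\Omega_n=\Omega^1\times\cdots\times\Omega^n$, and let $\Omega_0$ be a single point. For each $n<N$ and
$\omega\in\Omega_n$ we are given a nonempty set $\cP_n(\omega)$ of probability measures on~$\Omega^{n+1}$. It is assumed
that the graph $\{(\omega,P)\colon P\in\cP_n(\omega)\}$ is analytic. By Theorem~D(i) there are universally measurable
kernels $P_n$ with $P_n(\omega)\in\cP_n(\omega)$ for all~$\omega$. Let $\cP$ be the set of all measures
$$
P=P_0\otimes P_1\otimes\cdots\otimes P_{N-1}
$$
on $\Omega_N$ built from such kernels (see \cite[Proposition~7.45]{BS}). A property holds quasi-surely if it holds
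$P$-almost surely for every $P\in\cP$. Sets and functions on $\Omega_n$ are also regarded as sets and functions
on~$\Omega_N$.

The prices of assets are Borel maps $S_n\colon\Omega_n\to E$, where $E$ is a separable Fr\'echet space. In \cite{BN} one has
$E=\R^d$. Put $\Delta S_n=S_n-S_{n-1}$. A strategy $H$ consists of maps $H_n\colon\Omega_{n-1}\to E'$, $1\le n\le N$. It is
called Borel or universally measurable if all $H_n$ have the respective property. The wealth from an initial capital
$x\in\R$ is
$$
X_n^{x,H}=x+\sum_{k=1}^n\langle H_k,\Delta S_k\rangle .
$$
We say that $H$ superhedges a claim $f\colon\Omega_N\to[-\infty,+\infty]$ from the capital $x$ if $X_N^{x,H}\ge f$ quasi-surely.

\begin{theorem}\label{t-hedge}
Let $E=\R^d$ and let $f$ be upper semianalytic. If some universally measurable strategy superhedges $f$ from a
capital~$x$, then some Borel strategy superhedges $f$ from the same capital.
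\end{theorem}

Static positions in finitely many Borel options $g_i$ are covered as well: for fixed positions $h_i$ one applies
the theorem to $f-\sum_ih_ig_i$.

An arbitrage is a strategy $H$ such that $X_N^{0,H}\ge0$ quasi-surely and $P(X_N^{0,H}>0)>0$ for some $P\in\cP$.
Let $\mathcal{Q}$ be the set of probability measures $Q$ under which $S$ is a martingale and $Q\ll P$ for some $P\in\cP$.
The superhedging theorem of \cite{BN} states the following. Let $E=\R^d$, let the spaces $\Omega^n$ coincide, let the sets
$\cP_n(\omega)$ be convex, and suppose that there is no universally measurable arbitrage. Then, for every real upper
semianalytic~$f$, the infimum of the capitals from which $f$ can be superhedged by universally measurable strategies equals
\begin{equation}\label{e-dual}
\sup_{Q\in\mathcal{Q}}\int f\,dQ\in(-\infty,+\infty],
\end{equation}
where $\infty-\infty=-\infty$, and this infimum is attained if it is finite.

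\begin{corollary}\label{c-BN}
Let $E=\R^d$. A universally measurable arbitrage exists if and only if a Borel arbitrage exists.
Under the above hypotheses of {\rm\cite{BN}}, the superhedging price over Borel strategies equals
{\rm(\ref{e-dual})} and, if finite, is attained by a Borel strategy.
\end{corollary}

For infinitely many assets we obtain the equality of prices.

\begin{theorem}\label{t-hedge2}
Let $E$ be a separable Fr\'echet space and let $f$ be upper semianalytic. If some universally measurable strategy superhedges
$f$ from a capital~$x$, then for every $x'>x$ some Borel strategy superhedges $f$ from the capital~$x'$.
\end{theorem}

Here it matters that the portfolios are taken from a dual space. If the two spaces are interchanged, the prices can be as
far apart as possible.

\begin{proposition}\label{p-gap}
Let $F$ be a separable Fr\'echet space not isomorphic to a reflexive Banach space, for example, $\R^\N$ or~$\ell^1$. There
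are a two-period model, with portfolios in $F$ and with prices taking countably many values in~$F'$, and a real Borel claim that is
superhedged from zero capital by a universally measurable strategy, but is not superhedged from any capital by a
Borel strategy.
\end{proposition}

\begin{remark}
\rm
The conditional superhedging prices need not be Borel even if all data are Borel. Take $N=2$, $\Omega^1=\Omega^2=[0,1]$, $S=0$,
admit all probability measures, and let $f$ be the indicator function of a Borel set whose projection to the first factor is
not Borel. The price at time~$1$ is the indicator function of this projection. For this reason the strategies
constructed below are functions of the current wealth rather than of the conditional price.
\end{remark}

\section{Auxiliary results and proofs}

For $n<N$ and a coanalytic set $W\subset\Omega_{n+1}\times\R$, let $G_n[W]$ be the set of all triples
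$(\omega,x,h)\in\Omega_n\times\R\times E'$ such that, for every $P\in\cP_n(\omega)$,
$$
\bigl((\omega,v),\ x+\langle h,\Delta S_{n+1}(\omega,v)\rangle\bigr)\in W
\quad\hbox{for $P$-almost all }v\in\Omega^{n+1}.
$$
Thus the portfolio $h$ moves the wealth $x$ into the target~$W$. By Theorem~B the set
\begin{equation}\label{e-R}
\Bigl\{(\omega,x,h,P)\colon P\in\cP_n(\omega),\
P\bigl\{v\colon\bigl((\omega,v),x+\langle h,\Delta S_{n+1}(\omega,v)\rangle\bigr)\notin W\bigr\}>0\Bigr\}
\end{equation}
is analytic. Its projection is the complement of $G_n[W]$, so $G_n[W]$ is coanalytic. Let $D_n[W]$ denote the projection
of $G_n[W]$ to $\Omega_n\times\R$. The main point is that this projection is also coanalytic in the cases we need.

We call a set $W\subset\Omega_n\times\R$ increasing if $(\omega,x)\in W$ and $x'\ge x$ imply $(\omega,x')\in W$. If $W$ is increasing,
then so is $D_n[W]$. For an increasing coanalytic set $W$ the function
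$$
\pi_W(\omega)=\inf\{x\colon(\omega,x)\in W\},\qquad\inf\emptyset=+\infty,
$$
is upper semianalytic. Indeed, $\pi_W(\omega)>a$ precisely when $(\omega,r)\notin W$ for some rational $r>a$. Moreover,
\begin{equation}\label{e-incl}
\{(\omega,x)\colon x>\pi_W(\omega)\}\subset W\subset\epi\pi_W .
\end{equation}

\begin{lemma}\label{l-one}
Let $\pi$ be an upper semianalytic function on $\Omega_{n+1}$, let $Z$ be a $\sigma$-compact metrizable space, and let
$\iota\colon Z\to E'$ be continuous for $\sigma(E',E)$. The set of all $(\omega,x)$ such that
$(\omega,x,\iota(z))\in G_n[\epi\pi]$ for some $z\in Z$ is coanalytic, and such a point $z$ can be chosen as a bianalytic
function on this set.
\end{lemma}
\begin{proof}
Take a countable base $\{V_j\}$ of~$Z$. The functions $s_j(y)=\sup_{z\in V_j}\langle\iota(z),y\rangle$ are lower semicontinuous
on~$E$. Let $A_j$ be the set of all $(\omega,x)$ such that
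$$
P\bigl\{v\colon x+s_j(\Delta S_{n+1}(\omega,v))<\pi(\omega,v)\bigr\}>0\quad\hbox{for some }P\in\cP_n(\omega).
$$
By Theorem~B this set is analytic. If $(\omega,x)\in A_j$ and $z\in V_j$, then
$(\omega,x,\iota(z))\notin G_n[\epi\pi]$. Conversely, suppose that this triple is not in $G_n[\epi\pi]$. Then the event
$$
\{v\colon x+\langle\iota(z),\Delta S_{n+1}(\omega,v)\rangle<\pi(\omega,v)\}
$$
has positive measure for some $P\in\cP_n(\omega)$. Along a decreasing sequence of sets $V_j$ forming a base at~$z$, the numbers
$s_j(y)$ decrease to $\langle\iota(z),y\rangle$ for every~$y$. So the events in the definition of $A_j$ increase to the event above, and
$(\omega,x)\in A_j$ for some $j$ with $z\in V_j$. It remains to apply Lemma~\ref{l-select} with $T=\Omega_n\times\R$.
\end{proof}

In the presence of arbitrage the least sufficient capital need not exist. Then the targets have open sections at some
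points, and the sets of admissible portfolios need not be closed. In finite dimensions this difficulty can be overcome.

\begin{lemma}\label{l-ri}
Let $E=\R^d$ and let $W\subset\Omega_{n+1}\times\R$ be increasing and coanalytic. Then $D_n[W]$ is coanalytic, and there is a bianalytic
map $\xi\colon D_n[W]\to\R^d$ whose graph is contained in $G_n[W]$.
\end{lemma}
\begin{proof}
Write $u=(\omega,x)$ and $\pi=\pi_W$. Let $G(u)$ and $\Gamma(u)$ be the sections at $u$ of the sets $G_n[W]$ and $G_n[\epi\pi]$,
respectively. The set $\Gamma(u)$ is convex and contains $G(u)$. We claim that
\begin{equation}\label{e-ri}
\hbox{if $G(u)\ne\emptyset$, then $G(u)$ contains the relative interior of $\Gamma(u)$.}
\end{equation}
Let $h\in G(u)$. Any point of the relative interior has the form $\lambda h+(1-\lambda)h'$ with $h'\in\Gamma(u)$ and $0<\lambda<1$. Fix
$P\in\cP_n(\omega)$. For $P$-almost every~$v$, the wealth $a$ produced by $h$ lies in the section $W_{(\omega,v)}$, and the wealth $a'$
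produced by $h'$ is at least $\pi(\omega,v)$. If $a'\ge a$, then $\lambda a+(1-\lambda)a'\ge a$. If $a'<a$, then
$\lambda a+(1-\lambda)a'>\pi(\omega,v)$. In both cases this number belongs to $W_{(\omega,v)}$, in the second case by~(\ref{e-incl}). This
proves~(\ref{e-ri}).

For each closed ball $Q$ with rational center and positive rational radius, Lemma~\ref{l-one} with $Z=Q$ gives a bianalytic map
$\xi_Q$ on the coanalytic set $\{u\colon\Gamma(u)\cap Q\ne\emptyset\}$ such that $\xi_Q(u)\in\Gamma(u)\cap Q$. Let $\eta_j$, $j\in\N$, be the
arithmetic means of all nonempty finite families of these maps. Each $\eta_j$ is bianalytic on the intersection of the domains of
its terms.

For fixed~$u$, those points $\xi_Q(u)$ that are defined form a dense subset of~$\Gamma(u)$. If $\Gamma(u)\ne\emptyset$, finitely many of them
have the same affine hull as~$\Gamma(u)$, and their mean lies in the relative interior of~$\Gamma(u)$. By (\ref{e-ri}), the set $D_n[W]$ is
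therefore the union of the sets
$$
C_j=\{u\colon\eta_j(u)\hbox{ is defined and }(u,\eta_j(u))\in G_n[W]\},
$$
which are coanalytic by~(\ref{e-bi}). Take disjoint coanalytic sets $C_j'\subset C_j$ with the same union (Theorem~A) and put
$\xi=\eta_j$ on~$C_j'$. For every Borel set $B$, the preimage $\xi^{-1}(B)=\bigcup_jC_j'\cap\eta_j^{-1}(B)$ is coanalytic.
\end{proof}

The next two lemmas pass from one period to $N$ periods. In both of them $E$ is any separable Fr\'echet space and
$W_n\subset\Omega_n\times\R$, $0\le n\le N$, are coanalytic sets. We regard $W_0$ as a subset of~$\R$.

\begin{lemma}\label{l-back}
Suppose that $D_n[W_{n+1}]\subset W_n$ for all $n<N$. If $H$ is universally measurable and
$(\omega,X_N^{x,H}(\omega))\in W_N$ quasi-surely, then $x\in W_0$.
\end{lemma}
\begin{proof}
We apply Theorem~D(i) to the set (\ref{e-R}) with $W=W_{n+1}$, and on $G_n[W_{n+1}]$ we use any universally measurable selection
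of~$\cP_n$. This gives a universally measurable map $(\omega,a,h)\mapsto\kappa_n(\omega,a,h)\in\cP_n(\omega)$ such that the quadruple
$(\omega,a,h,\kappa_n(\omega,a,h))$ belongs to (\ref{e-R}) whenever $(\omega,a,h)\notin G_n[W_{n+1}]$. In particular, this is so for every $h$
if $(\omega,a)\notin W_n$. The kernels
$$
P_n(\omega)=\kappa_n\bigl(\omega,X_n^{x,H}(\omega),H_{n+1}(\omega)\bigr)
$$
are universally measurable and define a measure $P\in\cP$. The sets
$$
M_n=\{\omega\in\Omega_n\colon(\omega,X_n^{x,H}(\omega))\notin W_n\}
$$
are universally measurable, and for $\omega\in M_n$ the section of $M_{n+1}$ at $\omega$ has positive $P_n(\omega)$-measure. By Fubini's theorem,
$P(M_n)>0$ implies $P(M_{n+1})>0$. Since $P(M_N)=0$, the set $M_0$ is empty.
\end{proof}

\begin{lemma}\label{l-forw}
Suppose that for each $n<N$ there is a bianalytic map $\xi_n\colon W_n\to E'$ whose graph is contained in $G_n[W_{n+1}]$. Then for
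every $x\in W_0$ there is a Borel strategy $H$ such that $(\omega,X_N^{x,H}(\omega))\in W_N$ quasi-surely.
\end{lemma}
\begin{proof}
We construct by induction Borel maps $H_1,\ldots,H_n$ and a Borel set $B_n\subset\Omega_n$ such that $P(B_n)=1$ for all $P\in\cP$ and
$(\omega,X_n(\omega))\in W_n$ for all $\omega\in B_n$, where $X_n=X_n^{x,H}$. We start with $B_0=\Omega_0$.

Given these objects, put $H_{n+1}(\omega)=\xi_n(\omega,X_n(\omega))$ on $B_n$ and $H_{n+1}=0$ elsewhere. On the Borel set $B_n$ this map is
bianalytic, hence Borel. So $X_{n+1}$ is Borel and the set
$$
A=\{(\omega,v)\in B_n\times\Omega^{n+1}\colon((\omega,v),X_{n+1}(\omega,v))\notin W_{n+1}\}
$$
is analytic. By the choice of $\xi_n$ it has the following property~$\Phi$:
$$
P(A_\omega)=0\quad\hbox{for all }\omega\in\Omega_n\hbox{ and }P\in\cP_n(\omega).
$$
This property satisfies the hypothesis of Theorem~C. Indeed, if $R\subset U\times\Omega_{n+1}$ is analytic, then $R_u$ fails to have it
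precisely when $P(R_{u,\omega})>0$ for some pair $(\omega,P)$ from the analytic graph of~$\cP_n$. By Theorem~B such points $u$ form an
analytic set. Hence $A$ is contained in a Borel set $A'$ with property~$\Phi$. By Fubini's theorem $A'$ has measure zero for all
measures in~$\cP$, and we can take $B_{n+1}=(B_n\times\Omega^{n+1})\setminus A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-hedge}]
Put $W_N=\epi f$ and $W_n=D_n[W_{n+1}]$ for $n<N$. By Lemma~\ref{l-ri} and backward induction, these sets are increasing and
coanalytic, and there are bianalytic maps $\xi_n$ as in Lemma~\ref{l-forw}. By Lemma~\ref{l-back} we have $x\in W_0$. Now
Lemma~\ref{l-forw} gives the required strategy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-BN}]
Let $H$ be a universally measurable arbitrage. There are $P\in\cP$, $\delta>0$ and a Borel set $A\subset\{X_N^{0,H}\ge\delta\}$ with $P(A)>0$.
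Then $H$ superhedges $\delta I_A$ from zero capital. By Theorem~\ref{t-hedge} some Borel strategy does the same, and it is an arbitrage.
The converse is trivial. The second assertion follows from Theorem~\ref{t-hedge} and the quoted theorem of~\cite{BN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-hedge2}]
Let $Z$ be the topological sum of countably many metrizable compact sets covering $(E',\sigma(E',E))$ and let $\iota\colon Z\to E'$ be
the natural surjection. Put $\pi_N=f$. Suppose that $\pi_{n+1}$ is already defined and upper semianalytic. By Lemma~\ref{l-one}, the
increasing set $C_n=D_n[\epi\pi_{n+1}]$ is coanalytic and there is a bianalytic map $\zeta_n\colon C_n\to E'$ whose graph lies in
$G_n[\epi\pi_{n+1}]$. Put $\pi_n=\pi_{C_n}$. By (\ref{e-incl}), Lemma~\ref{l-back} applies to the sets $\epi\pi_n$, and hence $x\ge\pi_0$.

Let $\varepsilon=(x'-x)/N$ and $W_n=\epi(\pi_n+(N-n)\varepsilon)$. Then $x'\in W_0$ and $W_N=\epi f$. If $n<N$ and $(\omega,a)\in W_n$, then
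$a-(N-n-1)\varepsilon>\pi_n(\omega)$. So by (\ref{e-incl}) the map
$$
\xi_n(\omega,a)=\zeta_n\bigl(\omega,a-(N-n-1)\varepsilon\bigr)
$$
is defined on all of~$W_n$. It is bianalytic, and its graph lies in $G_n[W_{n+1}]$. It remains to apply Lemma~\ref{l-forw}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-gap}]
Take $Y\subset F'$ and $f$ provided by Corollary~\ref{c-frechet} and Lemma~\ref{l-sys}. Let $\Omega^1=\Ba$, let $\Omega^2=Y$ with the discrete
topology, and put $S_0=S_1=0$, $S_2(t,y)=y$. Admit all probability measures in both periods, so that ``quasi-surely'' means
``everywhere''. A strategy superhedges $f$ from a capital $x$ precisely when $(H_2(t),x)$ is an affine majorant of $f(t,\cdot)$ for
every~$t$. By Lemma~\ref{l-sys} the map $H_2$ cannot be Borel. On the other hand, since $Y$ is countable, the set of pairs
$(t,h)\in\Ba\times F$ with $h\ge f(t,\cdot)$ on $Y$ is Borel. It has nonempty sections, and Theorem~D(i) gives a universally measurable
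strategy with $x=0$.
\end{proof}

\section{Borel sets with convex sections}

The examples of Section~3 can be restated without reference to functionals. This gives a description of reflexivity
in terms of uniformization.

\begin{theorem}
For a separable Fr\'echet space $F$ the following conditions are equivalent:

{\rm(i)} $F$ is isomorphic to a reflexive Banach space;

{\rm(ii)} for every standard Borel space~$T$, every Borel set in $T\times F$ with nonempty closed convex sections contains the graph
of a Borel map $T\to F$;

{\rm(iii)} every closed set in $\Ba\times F$ with nonempty convex sections contains the graph of a Borel map $\Ba\to F$.
\end{theorem}
\begin{proof}
Suppose that (i) holds. Let $Z$ be the topological sum of the closed balls of radii $1,2,\ldots$ centered at zero, each with its weak
topology. This is a $\sigma$-compact Polish space. The natural map $Z\to F$ is Borel, since closed balls are weakly closed and generate
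the Borel $\sigma$-algebra of~$F$. Closed convex sets are weakly closed, so the preimage in $T\times Z$ of a set from (ii) is Borel and has
nonempty $\sigma$-compact sections. Now (ii) follows from Theorem~D(ii).

Clearly, (ii) implies (iii). If (i) fails, Corollary~\ref{c-frechet} gives an exceptional system~(\ref{e-sys}) with $y_j\in F'$. The set of all pairs
$(t,\ell)\in\Ba\times F$ satisfying it is closed, because the functions $g_j$ are lower semicontinuous. Its sections are nonempty and
convex, and it contains no graph of a Borel map. So (iii) fails.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BS}
D.P. Bertsekas, S.E. Shreve,
Stochastic Optimal Control: The Discrete-Time Case, Academic Press, New York, 1978.

\bibitem{BCI}
A. Boistard, L. Carassus, S. Issaoui,
Robust no-arbitrage under projective determinacy,
Math. Financ. Econ. 19 (2025), 687--710.

\bibitem{BN}
B. Bouchard, M. Nutz,
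Arbitrage and duality in nondominated discrete-time models,
Ann. Appl. Probab. 25 (2) (2015), 823--859.

\bibitem{CV}
C. Castaing, M. Valadier,
Convex Analysis and Measurable Multifunctions, Lecture Notes in Math. V.~580, Springer, Berlin, 1977.

\bibitem{Cl}
E. Clerico,
Borel selection of dominating hyperplanes, arXiv:2603.19973 (2026).

\bibitem{Del}
C. Dellacherie,
Quelques r\'esultats sur les maisons de jeux analytiques,
In: S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. V.~1123, Springer, Berlin, 1985.

\bibitem{Eid}
M. Eidelheit,
Zur Theorie der Systeme linearer Gleichungen,
Studia Math. 6 (1936), 139--148.

\bibitem{Kau}
R. Kaufman,
Topics on analytic sets,
Fund. Math. 139 (1991), 215--229.

\bibitem{Kech}
A.S. Kechris,
Classical Descriptive Set Theory, Springer, New York, 1995.

\bibitem{MV}
R. Meise, D. Vogt,
Introduction to Functional Analysis, Clarendon Press, Oxford, 1997.

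\end{thebibliography}
\end{document}
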